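# Dirac Induction for the Cubic Dirac Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex semisimple Lie algebra and let $\mathfrak r$ be the Lie algebra of a connected reductive subgroup, of any rank. Kostant proved that Dirac cohomology for $(\mathfrak g,\mathfrak r)$ is constrained by the infinitesimal character and is not always zero. We show that there is no other constraint. Up to a fixed spinor multiplicity, every $\mathfrak r$-module with an infinitesimal character is the Dirac cohomology of a $\mathfrak g$-module, which can be taken simple if the $\mathfrak r$-module is simple.

We then classify all modules that satisfy the Dirac inequality for $\mathfrak r$ and have sufficiently regular real infinitesimal character. They form a category equivalent to a product of categories of $\mathfrak r$-modules, with one factor for each member of the associated multiplet. In equal rank the equivalence is Dirac cohomology itself. Thus the algebraic existence, uniqueness and exhaustion theorems for the discrete series hold for every reductive pair, with arbitrary $\mathfrak r$-modules in place of $K$-types.

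## 0. Introduction

**0.1.** Throughout, $G$ is a simply connected complex semisimple group and $R$ is a connected reductive algebraic subgroup. Their Lie algebras are $\mathfrak g$ and $\mathfrak r$. Write $\mathfrak p$ for the orthogonal complement of $\mathfrak r$ under the Killing form, and $\square\in U(\mathfrak g)\otimes C(\mathfrak p)$ for Kostant's cubic Dirac operator. Fix a nonzero finite dimensional module $S$ for the Clifford algebra $C(\mathfrak p)$. For a $\mathfrak g$-module $V$, the diagonal action of $\mathfrak r$ on $V\otimes S$ commutes with $\square$. The Dirac cohomology of $V$ is the $\mathfrak r$-module
$$H_D(V)=\operatorname{Ker}\square/(\operatorname{Ker}\square\cap\operatorname{Im}\square).$$

Choose Cartan subalgebras $\mathfrak t\subset\mathfrak r$ and $\mathfrak h\supset\mathfrak t$ of $\mathfrak r$ and $\mathfrak g$, with Weyl groups $W_{\mathfrak r}$ and $W$. The Killing form embeds $\mathfrak t^*$ in $\mathfrak h^*$. Extending a theorem of Huang and Pandžić [HP], Kostant [K3] proved the following. If $V$ has infinitesimal character $\Lambda$, then any infinitesimal character $\mu\in\mathfrak t^*$ occurring in $H_D(V)$ lies in $W\Lambda$. He also exhibited highest weight modules with $H_D(V)\ne0$.

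Two questions remain. Which $\mathfrak r$-modules are Dirac cohomologies? When can $V$ be recovered from $H_D(V)$? We answer the first completely.

Let $k=\dim\mathfrak h-\dim\mathfrak t$, and let $S_0$ be a vector space of dimension $2^{(k-\dim\mathfrak p)/2}\dim S$. This number is $2^k$ for the module used in [K3], and $2^{[k/2]}$ for a simple $S$. Let $\operatorname{Mod}(\mathfrak r,\mu)$ be the category of all $\mathfrak r$-modules with infinitesimal character $\mu$.

**Theorem 0.1.** *For every $\mu\in\mathfrak t^*$ there is a functor $I$ from $\operatorname{Mod}(\mathfrak r,\mu)$ to $\mathfrak g$-modules with infinitesimal character $\mu$, together with a natural isomorphism*
$$H_D(I(E))\cong E\otimes S_0 .$$
*Moreover:*

*(a) Every simple $\mathfrak r$-module $E$ satisfies $E\otimes S_0\cong H_D(V)$ for some simple $\mathfrak g$-module $V$.*

*(b) If $\mu$ is regular for $\mathfrak r$, then $I$ is exact and fully faithful, and the submodules of $I(E)$ are the $I(E')$ with $E'\subset E$.*

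For the second question we need the Dirac inequality. Call an $\mathfrak r$-module $N$ *$Z(\mathfrak r)$-finite* if it is the direct sum of its generalized eigenspaces $N_\nu$ for the center $Z(\mathfrak r)$ of $U(\mathfrak r)$. Here $\nu\in\mathfrak t^*$ is taken modulo $W_{\mathfrak r}$. Call $\nu$ a *type* of $N$ if $N_\nu\neq0$. The spaces $N_\nu$ may be infinite dimensional and of infinite length.

Let $\mathcal C(\Lambda)$ be the category of $Z(\mathfrak r)$-finite $\mathfrak g$-modules $V$ with infinitesimal character $\Lambda$ such that
$$|\operatorname{Re}\nu|\ \ge\ |\operatorname{Re}\Lambda|\qquad\text{for every type $\nu$ of }V\otimes S. \tag{0.1}$$
For real parameters this says that the eigenvalues of $\square^2$ are nonpositive. When $\mathfrak r$ is the complexified Lie algebra of a maximal compact subgroup of a real form, it is Parthasarathy's inequality. Our main result is the following.

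**Theorem 0.2.** *There is a constant $c$, depending only on $(\mathfrak g,\mathfrak r)$, with the following property. Suppose that $|\operatorname{Re}(\Lambda,\alpha)|\ge c$ for all roots $\alpha$ of $\mathfrak g$, and that either $\Lambda$ is real or $k=0$. Then $(E_\lambda)\mapsto\bigoplus I(E_\lambda)$ is an equivalence*
$$\prod_{\lambda\in(W\Lambda\cap\mathfrak t^*)/W_{\mathfrak r}}\operatorname{Mod}(\mathfrak r,\lambda)\ \longrightarrow\ \mathcal C(\Lambda).$$
*If $k\le1$ and $S$ is simple, then $H_D$ is a quasi-inverse.*

In particular a nonzero module in $\mathcal C(\Lambda)$ has nonzero Dirac cohomology, and a simple one is determined by it. When $k=0$ the index set is the multiplet of [GKRS] and [K2], whose cardinality is the Euler number of $G/R$.

In equal rank we also characterize the modules $I(E)$ without any condition on the distance from the walls. The weight $\rho_{\mathfrak p}$ is defined in §1.3, and $-\rho_{\mathfrak p}$ is the lowest weight of $S$.

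**Theorem 0.3.** *Let $k=0$ and let $\mu$ be regular for $\mathfrak r$. A $\mathfrak g$-module $V$ is isomorphic to some $I(E)$, $E\in\operatorname{Mod}(\mathfrak r,\mu)$, if and only if:*

*(i) $V$ is $Z(\mathfrak r)$-finite, and $\mu+\tau$ is not a type of $V$ for any weight $\tau\ne-\rho_{\mathfrak p}$ of $S$;*

*(ii) $V$ is generated by an $\mathfrak r$-submodule with infinitesimal character $\mu-\rho_{\mathfrak p}$.*

**0.2.** For Harish-Chandra modules relative to a symmetric $\mathfrak r$, these statements belong to the classical theory of the discrete and fundamental series. See [P] and [AS] for the Dirac construction, [Sc] and [EV] for characterizations like Theorem 0.3, [HMSW] for closed orbits, and [SR] for classification by the Dirac inequality. For a Levi subalgebra, $I$ is parabolic induction.

For arbitrary $\mathfrak r$ and finite dimensional $\mathfrak r$-types, Penkov and Zuckerman [PZ] constructed a fundamental series and classified the simple modules with generic minimal type. That is the closest earlier work. Cubic Dirac cohomology has been studied for finite dimensional modules [K2], [MZ], for Enright–Varadarajan modules [MP], and in category $\mathcal O$ [HX], [A]. Functors adjoint to Dirac cohomology were introduced for symmetric pairs in [PR]; see also [Pr].

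The new feature here is that both $\mathfrak r$ and the $\mathfrak r$-modules are arbitrary. Working at a type of minimal norm is Vogan's idea [V], and the behavior of the Dirac operator under translation was studied in [MPV]. In §4 we combine these to deduce, from the inequality (0.1), a condition on the support of a $\mathcal D$-module.

The results have limits. They do not compute $H_D(V)$ for every $V$, and they produce no new unitary representations. We do not classify $\mathcal C(\Lambda)$ near the walls, where Theorem 0.2 fails (Remark 4.4).

## 1. Preliminaries

**1.1.** The Killing form $(\ ,\ )$ is positive definite on the real span of the roots. Real parts and norms refer to this real form of $\mathfrak h^*$. Since $R$ is algebraic, $\mathfrak t^*$ is a rational subspace of $\mathfrak h^*$. It is the annihilator of $\mathfrak h_{\mathfrak p}=\mathfrak h\cap\mathfrak p$.

We use two facts about a $Z(\mathfrak r)$-finite module $N$ and a finite dimensional representation $F$ of $R$. The first also applies to $\mathfrak g$.

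**(T1)** [K1] The module $N_\nu\otimes F$ is $Z(\mathfrak r)$-finite. Its types are among the $\nu+\gamma$, where $\gamma$ is a weight of $F$.

**(T2)** [BG, §4.1] Let $F$ be simple with extremal weight $\omega$. Suppose that for each root $\alpha$ of $\mathfrak r$, either $(\omega,\alpha)=0$, or $\operatorname{Re}(\nu,\alpha)$ and $\operatorname{Re}(\nu+\omega,\alpha)$ are nonzero and of the same sign. If $N_\nu\neq0$, then $(N_\nu\otimes F)_{\nu+\omega}\ne0$.

**1.2.** In $C(\mathfrak p)$ we have $z^2=(z,z)$. For an orthonormal basis $z_j$ of $\mathfrak p$,
$$\square=\sum_j z_j\otimes z_j+1\otimes \mathbf v,\qquad -2(\mathbf v,x\wedge y\wedge z)=([x,y],z),\quad \mathbf v\in\wedge^3\mathfrak p .$$
The action of $\mathfrak r$ on $S$ comes from the map $\mathfrak r\to\mathfrak{so}(\mathfrak p)\cong\wedge^2\mathfrak p\subset C(\mathfrak p)$. We replace $R$ by a finite cover so that this action integrates.

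Normalize the Casimir elements $\Omega_{\mathfrak g}$ and $\Omega_{\mathfrak r}$, by adding constants, so that they act by $(\nu,\nu)$ at infinitesimal character $\nu$. By [K2, Theorem 2.16],
$$\square^2=\Omega_{\mathfrak g}\otimes1-\Omega_{\mathfrak r}, \tag{1.1}$$
where $\Omega_{\mathfrak r}$ acts diagonally.

**1.3.** Fix $\mu\in\mathfrak t^*$. Choose a generic real $\xi\in\mathfrak t^*$ close to $-\operatorname{Re}\mu$. Let $\Delta^0$ be the set of roots vanishing on $\mathfrak t$, and choose a positive system $\Delta^0_+$ in it. Put $\Delta_+=\Delta^0_+\cup\{\alpha:(\xi,\alpha)>0\}$. Then
$$\operatorname{Re}(\mu,\alpha)\le0\qquad(\alpha\in\Delta_+). \tag{1.2}$$
We express (1.2) by saying that $\mu$ is *antidominant*. The functor $I$ will depend on $\Delta_+$, which is unique if $\operatorname{Re}\mu$ is regular for $\mathfrak g$.

Let $\mathfrak b=\mathfrak h+\mathfrak n$ be the corresponding Borel subalgebra. Then $\mathfrak n=\mathfrak n_{\mathfrak r}\oplus\mathfrak n_{\mathfrak p}$, where the summands are the intersections with $\mathfrak r$ and $\mathfrak p$. Also $\mathfrak b_{\mathfrak r}=\mathfrak t+\mathfrak n_{\mathfrak r}$ is a Borel subalgebra of $\mathfrak r$. The root spaces for $\Delta^0$ lie in $\mathfrak p$; let $\mathfrak n^0_-$ be the span of the negative ones. Let $Q\subset\mathfrak t^*$ be the monoid generated by the restrictions of the positive roots. Thus $(\xi,\nu)>0$ for $0\neq\nu\in Q$.

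From now on $S_0$ is the subspace of $S$ killed by $\mathfrak n_{\mathfrak p}$. Then $S=\wedge(\mathfrak n^-_{\mathfrak p})\otimes S_0$, and $\mathfrak t$ acts on $S_0$ by $\rho_{\mathfrak p}=\rho|_{\mathfrak t}-\rho_{\mathfrak r}$.

Let $M(\mu)$ and $M_{\mathfrak r}(\mu)$ be the Verma modules for $\mathfrak g$ and $\mathfrak r$ with highest weights $\mu-\rho$ and $\mu-\rho_{\mathfrak r}$. Both are simple by (1.2). Let $v$ be a highest weight vector of $M(\mu)$. Since $\mu$ vanishes on $\mathfrak h_{\mathfrak p}$, [K3, Theorem 2.9] gives
$$\square(v\otimes S_0)=0. \tag{1.3}$$
That theorem is stated for one particular $C(\mathfrak p)$-module, which maps to $S$ with its generator going to any given element of $S_0$.

**1.4.** Let $X$ be the flag variety of $\mathfrak g$, with base point $\mathfrak b$. Let $\mathcal O(\gamma)$ be the homogeneous line bundle with fiber $\mathbb C_\gamma$. For $\lambda\in\mathfrak h^*$, let $\mathcal D_\lambda$ be the homogeneous sheaf of twisted differential operators for which $\mathcal D_\lambda\otimes_{\mathcal O_X}\mathbb C_{\mathfrak b}$ is the Verma module of highest weight $\lambda-\rho$. Tensoring with $\mathcal O(\gamma)$ takes $\mathcal D_\lambda$-modules to $\mathcal D_{\lambda+\gamma}$-modules. All modules are quasi-coherent.

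The ring $\Gamma(X,\mathcal D_\lambda)$ is the quotient of $U(\mathfrak g)$ by the infinitesimal character $\lambda$. The functor $\Gamma$ has a left adjoint $\operatorname{Loc}$. For antidominant $\lambda$ we use the following results of Beilinson and Bernstein ([BB], [Mi]), both for $\mathfrak g$ and for $\mathfrak r$.

**(L1)** Higher cohomology of $\mathcal D_\lambda$-modules vanishes, and $\Gamma\circ\operatorname{Loc}$ is the identity.

**(L2)** $\Gamma$ takes a simple module to a simple module or to zero. Every simple module with infinitesimal character $\lambda$ arises in this way.

**(L3)** If $\lambda$ is regular, $\Gamma$ is an equivalence.

## 2. The Dirac operator on a simple Verma module

**2.1.** The next result is stronger than a computation of $H_D(M(\mu))$. It provides a contraction commuting with $\mathfrak r$, which we can then transport to other modules.

**Proposition 2.1.** *The module $P=M(\mu)\otimes S$ is $Z(\mathfrak r)$-finite, with types in $\mu-Q$. There is a $\square$-stable decomposition of $\mathfrak r$-modules*
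$$P=\big(M_{\mathfrak r}(\mu)\otimes S_0\big)\oplus N$$
*such that $\square$ vanishes on the first summand, and $\square h+h\square=1$ on $N$ for some $\mathfrak r$-endomorphism $h$ of $N$.*

**Proof.** The weights of $\mathfrak t$ on $P$ are of the form $\mu-\rho_{\mathfrak r}-\nu$ with $\nu\in Q$. The weight space for $\nu=0$ is
$$P_0=U(\mathfrak n^0_-)v\otimes\wedge(\mathfrak n^0_-)S_0 .$$
Since $P$ is a union of modules in category $\mathcal O$ for $\mathfrak r$, the first assertion follows.

By (1.1), $\square^2$ acts on a simple subquotient of highest weight $\mu-\rho_{\mathfrak r}-\nu$ by $2(\mu,\nu)-(\nu,\nu)$. For $\nu\ne0$ this has negative real part, by (1.2). Hence $\square^2$ vanishes on $U(\mathfrak r)P_0$ and is invertible on the quotient. Therefore
$$P=U(\mathfrak r)P_0\oplus N_1,\qquad N_1=\operatorname{Im}\square^2 .$$
On $N_1$ take $h=\frac12\square^{-1}$.

Since $M_{\mathfrak r}(\mu)$ is simple, $U(\mathfrak r)P_0\cong M_{\mathfrak r}(\mu)\otimes P_0$, with $\square$ acting through the second factor. If $\Delta^0$ is empty, then $P_0=v\otimes S_0$ and (1.3) finishes the proof.

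In general, choose $y\in\mathfrak h_{\mathfrak p}$ with $\alpha(y)>0$ for all $\alpha\in\Delta^0_+$. Then
$$\square(1\otimes y)+(1\otimes y)\square=2\theta,\qquad \theta=y\otimes1+1\otimes q,\qquad q=\iota(y)\mathbf v .$$
The definition of $\mathbf v$ shows that $[q,z]$ is the $\mathfrak p$-component of $[y,z]$, for $z\in\mathfrak p$. This endomorphism of $\mathfrak p$ kills $\mathfrak h_{\mathfrak p}$ and preserves $\mathfrak n_{\mathfrak p}$ and $\mathfrak n_{\mathfrak p}^-$. So $q$ acts on $S_0$ by half its trace on $\mathfrak n_{\mathfrak p}$. As $[y,\mathfrak n_{\mathfrak r}]\subset\mathfrak p$, that trace equals the trace $2\rho(y)$ of $\operatorname{ad}y$ on $\mathfrak n$.

Since $\mu(y)=0$, it follows that $\theta$ is diagonalizable on $P_0$ with eigenvalues $-\sigma(y)$, where $\sigma$ runs over sums of roots in $\Delta^0_+$. Its kernel is $v\otimes S_0$. Let $P_1$ be the sum of its other eigenspaces in $P_0$.

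The operator $1\otimes y$ preserves $P_0$ and commutes with $\theta$. Since $\square^2=0$ on $P_0$, the operator $\square$ also commutes with $\theta$ there. So $h_0=(2\theta)^{-1}(1\otimes y)$ satisfies $\square h_0+h_0\square=1$ on $P_1$. Put $N=N_1\oplus(M_{\mathfrak r}(\mu)\otimes P_1)$, take $h=1\otimes h_0$ on the second summand, and use (1.3). QED

## 3. Dirac induction

**3.1.** The orbit $Y=R\cdot\mathfrak b\subset X$ is closed. It is the flag variety $R/B_R$ of $\mathfrak r$, where $B_R$ is the Borel subgroup with Lie algebra $\mathfrak b_{\mathfrak r}$. Write $\mathcal D^Y_\mu$ for the twisted differential operators on $Y$, and $\mathcal J\subset\mathcal O_X$ for the ideal of $Y$.

Put $\mathcal B_0=\mathcal D_\mu/\mathcal D_\mu\mathcal J$. Its sections killed by $\mathcal J$ form a sheaf $\mathcal A$ of twisted differential operators on $Y$, generated by $\mathcal O_Y$ and $\mathfrak r$, which acts on $\mathcal B_0$ on the right. Kashiwara's theorem (see [Mi]) says that $\mathcal B_0\otimes_{\mathcal A}(\cdot)$ is an equivalence from $\mathcal A$-modules to $\mathcal D_\mu$-modules supported on $Y$.

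The fiber of $\mathcal B_0$ at $\mathfrak b$ is $M(\mu)$. The fiber of $\mathcal A$ is $U(\mathfrak r)v=M_{\mathfrak r}(\mu-\rho_{\mathfrak p})$. Hence $\mathcal A=\mathcal D^Y_{\mu-\rho_{\mathfrak p}}$, and $\mathcal B=\mathcal B_0\otimes_{\mathcal O_Y}\mathcal O_Y(-\rho_{\mathfrak p})$ is a right $\mathcal D^Y_\mu$-module. Thus
$$i_+\mathcal E=\mathcal B\otimes_{\mathcal D^Y_\mu}\mathcal E \tag{3.1}$$
defines an equivalence from $\mathcal D^Y_\mu$-modules to $\mathcal D_\mu$-modules supported on $Y$. For $E\in\operatorname{Mod}(\mathfrak r,\mu)$ define
$$I(E)=\Gamma(X,i_+\operatorname{Loc}E).$$

**3.2.** We describe $\mathcal B$ as a homogeneous bundle. Let $N$ be an $\mathfrak r$-module such that $N\otimes\mathbb C_{\rho_{\mathfrak r}-\mu}$ integrates to an algebraic representation of $B_R$. Let $\mathcal L(N)$ be the associated sheaf on $Y$. Its local sections are $B_R$-equivariant functions $f$ on $R$ with values in $N$. The functor $\mathcal L$ is exact.

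For $x\in\mathfrak r$ put
$$(xf)(g)=(\operatorname{Ad}g^{-1}x)f(g),\qquad f\cdot x=xf-L_xf, \tag{3.2}$$
where $L_x$ is the derivative of the action of $R$ by left translation. If $N$ is a $\mathfrak g$-module, the first formula makes sense for $x\in\mathfrak g$.

An equivariant sheaf on $Y$ is determined by its fiber, and on twisted differential operators $L_x$ is the commutator with $x$. It follows that
$$\mathcal D^Y_\mu=\mathcal L(M_{\mathfrak r}(\mu)),\qquad \mathcal B=\mathcal L(M(\mu)),$$
with the left and right actions given by (3.2).

**Proposition 3.1.** *Let $\mathcal E$ be any $\mathcal D^Y_\mu$-module and let $V=\Gamma(X,i_+\mathcal E)$. Then $V\in\mathcal C(\mu)$, and naturally in $\mathcal E$,*
$$H_D(V)\cong\Gamma(Y,\mathcal E)\otimes S_0 .$$

**Proof.** Sending $f\otimes s$ to the function $g\mapsto f(g)\otimes g^{-1}s$ identifies $\mathcal B\otimes S$ with $\mathcal L(P)$, where $P=M(\mu)\otimes S$. The diagonal left action of $\mathfrak r$ and the right action of $\mathfrak r$ are again given by (3.2). Since $\square$ is $R$-invariant, it acts on $\mathcal L(P)$ through its action on $P$.

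Any $\mathfrak r$-endomorphism of $P$ induces an endomorphism of $\mathcal L(P)$ commuting with $\mathcal O_Y$ and with both actions in (3.2). It therefore commutes with the right action of $\mathcal D^Y_\mu$, and induces an $\mathfrak r$-endomorphism of
$$V\otimes S=\Gamma\big(Y,\mathcal L(P)\otimes_{\mathcal D^Y_\mu}\mathcal E\big).$$

Apply this to the projections and the contraction of Proposition 2.1. Since $\mathcal L(M_{\mathfrak r}(\mu))=\mathcal D^Y_\mu$, we obtain a $\square$-stable decomposition
$$V\otimes S=\big(\Gamma(Y,\mathcal E)\otimes S_0\big)\oplus N' .$$
Here $\square=0$ on the first summand and $\square h+h\square=1$ on $N'$. Every vector of $N'$ killed by $\square$ is thus in the image of $\square$. This gives the formula for $H_D(V)$.

The left action of $Z(\mathfrak r)$ on $\mathcal L(P)$ is also through $P$. Since $Y$ is noetherian, $V\otimes S$ is $Z(\mathfrak r)$-finite with types among those of $P$. In the same way $V$ is $Z(\mathfrak r)$-finite. Finally $|\operatorname{Re}\mu-\nu|\ge|\operatorname{Re}\mu|$ for $\nu\in Q$, by (1.2). This is (0.1). QED

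**3.3. Proof of Theorem 0.1.** The formula for $H_D(I(E))$ follows from Proposition 3.1 and (L1).

A simple $E$ has an infinitesimal character, by Dixmier's lemma. By (L2), $E=\Gamma(Y,\mathcal E)$ with $\mathcal E$ simple. Then $i_+\mathcal E$ is simple. Its space of sections is nonzero by Proposition 3.1, hence simple. This proves (a).

Now let $\mu$ be regular for $\mathfrak r$. Exactness follows from (L3) on $Y$ and (L1) on $X$. By (L3) and Proposition 3.1,
$$\text{no nonzero $\mathcal D_\mu$-module supported on $Y$ is killed by }\Gamma. \tag{3.3}$$

Let $\mathcal M$ and $\mathcal N$ be supported on $Y$. By (L1), the kernel and cokernel of $\operatorname{Loc}\Gamma\mathcal M\to\mathcal M$ are killed by $\Gamma$. By (3.3) the cokernel is zero, and every map $\operatorname{Loc}\Gamma\mathcal M\to\mathcal N$ annihilates the kernel. Hence
$$\operatorname{Hom}(\mathcal M,\mathcal N)=\operatorname{Hom}_{\mathfrak g}(\Gamma\mathcal M,\Gamma\mathcal N),$$
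and $I$ is fully faithful.

Finally, a submodule $V'\subset\Gamma\mathcal M$ is the space of sections of the image of $\operatorname{Loc}V'\to\mathcal M$. That image is supported on $Y$, so it comes from a submodule of $E$. QED

## 4. The Dirac inequality

**4.1.** We begin with a fact about finite dimensional modules. Fix any positive system for $(\mathfrak g,\mathfrak h)$. Let $\omega$ be a dominant integral weight that lies in $\mathfrak t^*$. Let $F$ be the simple $\mathfrak g$-module with highest weight $\omega$ and highest weight vector $f_\omega$.

Every weight $\gamma$ of $F$ has $|\gamma|\le|\omega|$. So $\omega$ is a longest weight of $\mathfrak t$ on $F$, and it has multiplicity one. We can therefore write $F=F_{\mathfrak r}\oplus F'$ as $\mathfrak r$-modules, where $F_{\mathfrak r}$ is simple with extremal vector $f_\omega$.

**Lemma 4.1.** *(a) $\mathfrak pF_{\mathfrak r}\subset F'$.*

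*(b) Every vector of $F_{\mathfrak r}$ lying in $\mathbb C^\times Gf_\omega$ lies in $\mathbb C^\times Rf_\omega$.*

**Proof.** Regard $F_{\mathfrak r}^*$ as the annihilator of $F'$. It contains the weight vector $f^*$ dual to $f_\omega$, and $f_\omega\otimes f^*$ generates the $\mathfrak r$-module $F_{\mathfrak r}\otimes F_{\mathfrak r}^*$. For $z\in\mathfrak p$ we have $\langle f^*,zf_\omega\rangle=(\omega,z)=0$. Hence the $\mathfrak r$-map $F_{\mathfrak r}\otimes F_{\mathfrak r}^*\to\mathfrak p^*$ given by matrix coefficients is zero. This is (a).

By Kostant's quadratic equations [Li], a nonzero $f\in F$ is in the cone of highest weight vectors if and only if
$$\sum_j x_jf\otimes x_jf=(\omega,\omega)\,f\otimes f,$$
where $x_j$ is an orthonormal basis of $\mathfrak g$. Take $f\in F_{\mathfrak r}$, and a basis adapted to $\mathfrak r\oplus\mathfrak p$. Project this equation to $F_{\mathfrak r}\otimes F_{\mathfrak r}$. By (a) we obtain the same equation for $\mathfrak r$, which proves (b). QED

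**4.2.** We now define the constant $c$. For each positive system, the real dominant elements of $\mathfrak t^*$ form a rational polyhedral cone. Choose integral generators $\omega_1,\dots,\omega_s$ for it. Taking all positive systems into account, let

- $s_0$ be the largest $s$;
- $m$ be a bound for the lengths of the roots, of the $\omega_j$, and of $\omega_1+\dots+\omega_s$;
- $\delta>0$ be a lower bound for the positive numbers among the $(\omega_j,\alpha)$, with $\alpha$ a root.

Put
$$c_1=3m^2,\qquad c_2=s_0mc_1/\delta,\qquad c=c_1+2mc_2 .$$

For the rest of this section $\Lambda$ is as in Theorem 0.2. Let $V$ be a $Z(\mathfrak r)$-finite $\mathfrak g$-module with infinitesimal character $\Lambda$. Suppose that $\nu$ is a type of $V\otimes S$ for which $a=\operatorname{Re}\nu$ has minimal length. Choose a positive system making $a$ antidominant. Let $\lambda\in W\Lambda$ be antidominant for it, and put $\ell=\operatorname{Re}\lambda$.

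Call a dominant integral $\omega\in\mathfrak t^*$ *admissible* if $|\omega|\le m$ and $(a,\alpha)\le-c_1$ for all positive roots $\alpha$ with $(\omega,\alpha)>0$.

**Lemma 4.2.** *Let $\omega$ be admissible, let $F$ be as in §4.1, and put $U=(V\otimes F\otimes S)_{\nu+\omega}$.*

*(a) $U$ is nonzero and is contained in $V\otimes F_{\mathfrak r}\otimes S$.*

*(b) The Casimir element $\Omega_{\mathfrak g}$ of $V\otimes F$ has on $U$ the single generalized eigenvalue $(\lambda,\lambda)+(\nu+\omega,\nu+\omega)-(\nu,\nu)$.*

*(c) Either $(a,\omega)>(\ell,\omega)$, or $(\nu,\omega)=(\lambda,\omega)$.*

**Proof.** Let $\gamma\neq\omega$ be a weight of $F$. Then $\omega-\gamma$ is a sum of positive roots. Since $(\omega,\omega-\gamma)>0$, one of these roots is not orthogonal to $\omega$. Hence $(a,\omega-\gamma)\le-3m^2$, and
$$\big|a+(\omega-\gamma)|_{\mathfrak t}\big|^2\le|a|^2-6m^2+4m^2<|a|^2 .$$
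So $\nu+(\omega-\gamma)|_{\mathfrak t}$ is not a type of $V\otimes S$.

Apply (T1) to each generalized eigenspace of $V\otimes S$ and each simple $\mathfrak r$-summand of $F$. Only one pair can contribute to $U$, and we obtain
$$U=\big((V\otimes S)_\nu\otimes F_{\mathfrak r}\big)_{\nu+\omega}. \tag{4.1}$$
The roots of $\mathfrak r$ are restrictions of roots of $\mathfrak g$, so admissibility implies the hypothesis of (T2). Thus $U\ne0$, and (a) holds.

The Dirac operator of $V\otimes F$ is
$$\square_{V\otimes F}=\square_V+\square',\qquad \square'=\sum_j1\otimes z_j\otimes z_j ,$$
where $\square_V$ acts trivially on $F$. All three operators commute with $\mathfrak r$, so they preserve $U$. By (a) and Lemma 4.1(a), $\square'$ maps $U$ into $V\otimes F'\otimes S$, which meets $U$ in zero. Therefore
$$\square_{V\otimes F}=\square_V\quad\text{on }U. \tag{4.2}$$
By (1.1) and (4.1), $\square_V^2$ has the single generalized eigenvalue $(\lambda,\lambda)-(\nu,\nu)$ on $U$. Squaring (4.2) and applying (1.1) to $V\otimes F$ gives (b).

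By (T1) for $\mathfrak g$, the eigenvalue in (b) equals $(\lambda+\gamma,\lambda+\gamma)$ for some weight $\gamma$ of $F$. That is,
$$2(\nu,\omega)+|\omega|^2=2(\lambda,\gamma)+|\gamma|^2 .$$
If $\gamma=\omega$, this is the second alternative in (c). If $\gamma\ne\omega$, then $(\ell,\gamma-\omega)\ge c\ge3m^2$, so
$$2(\ell,\gamma)+|\gamma|^2>2(\ell,\omega)+|\omega|^2. \tag{4.3}$$
Taking real parts gives the first alternative. QED

**4.3.** Each $\lambda\in W\Lambda$ is antidominant for a unique Borel subalgebra $\mathfrak b_\lambda\supset\mathfrak h$. The pairs $(\mathfrak b_\lambda,\lambda)$ are conjugate, so they define the same sheaf $\mathcal D$ on $X$. By (L3), $\operatorname{Loc}$ is an equivalence from modules with infinitesimal character $\Lambda$ to $\mathcal D$-modules. For $\lambda\in W\Lambda\cap\mathfrak t^*$, let $Y_\lambda=R\cdot\mathfrak b_\lambda$ be the closed orbit of §3.1.

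**Proposition 4.3.** *If $V\in\mathcal C(\Lambda)$ is nonzero, then $\operatorname{Loc}V$ has a nonzero local section supported on $Y_\lambda$ for some $\lambda\in W\Lambda\cap\mathfrak t^*$.*

**Proof.** We may replace $V$ by the submodule generated by a generalized eigenvector of $Z(\mathfrak r)$. By (T1), the types of $V\otimes S$ then lie in finitely many translates of a lattice. So there is a type $\nu$ whose real part $a$ has minimal length. Use the notation of §4.2. The Dirac inequality says that $|a|\ge|\ell|$.

We first show that $\nu=\lambda$. Write $a=-\sum t_j\omega_j$ with $t_j\ge0$. Split this sum as $a=a'+a''$, where $a'$ collects the terms with $t_j\ge c_1/\delta$. Then $|a''|\le c_2$.

Every $\omega_j$ occurring in $a'$ is admissible, so Lemma 4.2(c) gives $(\ell-a,a')\ge0$. Hence
$$0\ge|\ell|^2-|a|^2=|\ell-a|^2+2(\ell-a,a)\ge|\ell-a|^2-2c_2|\ell-a| .$$
Thus $|\ell-a|\le2c_2$. By the choice of $c$, we get $(a,\alpha)\le-c_1$ for every positive root $\alpha$.

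Now all the $\omega_j$ are admissible, so $(\ell-a,a)\ge0$. The same identity gives $a=\ell$. The hypothesis on $\Lambda$ then implies $\lambda\in\mathfrak t^*$. By Lemma 4.2(c), $(\nu,\omega_j)=(\lambda,\omega_j)$ for all $j$. The $\omega_j$ span $\mathfrak t^*$, since their cone contains the regular element $-a$. Therefore $\nu=\lambda$.

Next take $\omega=\omega_1+\dots+\omega_s$, which is admissible and regular for $\mathfrak g$. By Lemma 4.2(a) and (b), there is a nonzero $u\in V\otimes F_{\mathfrak r}$ that is a generalized eigenvector of $\Omega_{\mathfrak g}$ on $V\otimes F$, with eigenvalue $(\lambda+\omega,\lambda+\omega)$.

Put $\mathcal M=\operatorname{Loc}V$. The sheaf $\mathcal M\otimes F$ has a filtration with quotients $\mathcal M\otimes\mathcal O(\gamma)$, where $\gamma$ runs over the weights of $F$. The smallest term is $\mathcal M\otimes\mathcal O(\omega)$, where $\mathcal O(\omega)\subset\mathcal O_X\otimes F$ is the bundle of highest weight lines. On the quotient indexed by $\gamma$, the element $\Omega_{\mathfrak g}$ acts by $(\lambda+\gamma,\lambda+\gamma)$. By (4.3) this differs from the eigenvalue of $u$ unless $\gamma=\omega$. So $u$ is a section of $\mathcal M\otimes\mathcal O(\omega)$.

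This section maps to zero in $\mathcal M\otimes(F/F_{\mathfrak r})$. Since $\omega$ is regular, $X$ embeds in $\mathbb P(F)$. By Lemma 4.1(b), the map $\mathcal O(\omega)\to\mathcal O_X\otimes(F/F_{\mathfrak r})$ is nonzero at each point outside $Y_\lambda$. It is therefore locally split injective there. Hence $u$ vanishes outside $Y_\lambda$. QED

**4.4. Proof of Theorem 0.2.** Let $\mathcal Y$ be the union of the $Y_\lambda$. By Proposition 3.1, a $\mathcal D$-module supported on $\mathcal Y$ has its global sections in $\mathcal C(\Lambda)$.

Conversely, let $V\in\mathcal C(\Lambda)$, and let $\mathcal M'\subset\mathcal M=\operatorname{Loc}V$ be the submodule of sections supported on $\mathcal Y$. The quotient $\mathcal M/\mathcal M'$ has no nonzero section supported on $\mathcal Y$. Its space of global sections is a quotient of $V$, so it lies in $\mathcal C(\Lambda)$. By Proposition 4.3, $\mathcal M=\mathcal M'$. We have proved that
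$$V\in\mathcal C(\Lambda)\iff\operatorname{Loc}V\text{ is supported on }\mathcal Y .$$

Two orbits $Y_\lambda$ and $Y_{\lambda'}$ are either equal or disjoint. They are equal if $\lambda'\in W_{\mathfrak r}\lambda$. Conversely, suppose they are equal. Each $\lambda$ is regular for $\mathfrak r$, so by Proposition 3.1 a nonzero module supported on this orbit has nonzero Dirac cohomology. That cohomology has infinitesimal character both $\lambda$ and $\lambda'$. Hence $\lambda'\in W_{\mathfrak r}\lambda$.

The equivalence now follows from (3.1) and (L3). The last assertion follows from Theorem 0.1, since $\dim S_0=1$ in that case. QED

**Remark 4.4.** Some condition on $\Lambda$ is necessary. If $\mathfrak r\neq\mathfrak g$ is symmetric, the trivial module satisfies (0.1) with equality. Its localization is supported on all of $X$.

## 5. The case of equal rank

**5.1.** Assume that $k=0$ and that $\mu$ is regular for $\mathfrak r$. Keep the notation of §§1.3 and 3.1. Put
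$$\mu_0=\mu-\rho_{\mathfrak p},\qquad \Sigma=\{\mu+\tau:\ \tau\ne-\rho_{\mathfrak p}\text{ is a weight of }S\}.$$
Since $\rho_{\mathfrak p}$ is dominant for $\mathfrak r$, the weight $\mu_0$ is antidominant and regular for $\mathfrak r$. So
$$E\mapsto E_0=\Gamma\big(Y,\mathcal O_Y(-\rho_{\mathfrak p})\otimes\operatorname{Loc}E\big)$$
is an equivalence from $\operatorname{Mod}(\mathfrak r,\mu)$ to $\operatorname{Mod}(\mathfrak r,\mu_0)$.

**Lemma 5.1.** *One has $I(E)_{\mu_0}=E_0$, and $I(E)$ has no type in $\Sigma$.*

**Proof.** The types of $M(\mu)$ are of the form $\mu_0-\nu$ with $\nu\in Q$. Those of $M(\mu)/U(\mathfrak r)v$ have $\nu\ne0$.

Suppose $\mu_0-\nu=w(\mu+\tau)$, with $w\in W_{\mathfrak r}$ and $\tau$ a weight of $S$. Then
$$\mu-w\mu=\nu+(w\tau+\rho_{\mathfrak p}).$$
Both terms on the right lie in $Q$. The real part of the left side is a nonpositive combination of positive roots. Hence both sides vanish. This forces $\nu=0$, $w=1$ and $\tau=-\rho_{\mathfrak p}$.

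So $M(\mu)_{\mu_0}=M_{\mathfrak r}(\mu_0)$, and $M(\mu)$ has no type in $\Sigma$. Now pass to $I(E)$ as in Proposition 3.1. QED

**Proposition 5.2.** *If $V$ satisfies condition (i) of Theorem 0.3, then restriction gives isomorphisms*
$$\operatorname{Ext}^j_{\mathfrak g}(I(E),V)\cong\operatorname{Ext}^j_{\mathfrak r}(E_0,V)\qquad(j\ge0).$$

**Proof.** We must show that $U(\mathfrak g)\otimes_{U(\mathfrak r)}E_0\to I(E)$ induces an isomorphism on $\operatorname{Ext}^*_{\mathfrak g}(\cdot,V)$. Both sides are exact functors of $E$ commuting with direct sums. By taking a free resolution, we may assume that $E=\Gamma(Y,\mathcal D^Y_\mu)$.

The relative standard complex of $(\mathfrak b,\mathfrak b_{\mathfrak r})$ is exact [BGG, §9]. It gives a finite resolution of $M(\mu)$ by the modules
$$U(\mathfrak g)\otimes_{U(\mathfrak r)}N_j,\qquad N_j=U(\mathfrak r)\otimes_{U(\mathfrak b_{\mathfrak r})}\big(\wedge^j(\mathfrak b/\mathfrak b_{\mathfrak r})\otimes\mathbb C_{\mu-\rho}\big).$$
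Here $N_0=M_{\mathfrak r}(\mu_0)$. For $j>0$, the module $N_j$ has a finite filtration by Verma modules $M_{\mathfrak r}(\kappa)$ with $\kappa\in\Sigma$.

Apply $\mathcal L$ and take hypercohomology. By the Poincaré–Birkhoff–Witt theorem,
$$H^i\big(Y,\mathcal L(U(\mathfrak g)\otimes_{U(\mathfrak r)}N_j)\big)=U(\mathfrak g)\otimes_{U(\mathfrak r)}H^i(Y,\mathcal L(N_j)).$$
By (L1), the sheaves $\mathcal L(N_0)$ and $\mathcal B$ have no higher cohomology. Their global sections are $E_0$ and $I(E)$. So the cone of our map is a finite iterated extension of shifts of modules $U(\mathfrak g)\otimes_{U(\mathfrak r)}C$, where $C$ has infinitesimal character $\kappa\in\Sigma$.

It remains to show that $\operatorname{Ext}^*_{\mathfrak r}(C,V)=0$ for such $C$. By taking a free resolution again, we may assume that $C$ is the quotient of $U(\mathfrak r)$ by the infinitesimal character $\kappa$. Since $U(\mathfrak r)$ is free over $Z(\mathfrak r)$, these Ext groups are the Koszul cohomology of $V$ at the point $\kappa$ of $\operatorname{Spec}Z(\mathfrak r)$. They vanish because $V$ is $Z(\mathfrak r)$-finite and $V_\kappa=0$. QED

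**5.2. Proof of Theorem 0.3.** By Lemma 5.1, $I(E)$ satisfies (i). By Theorem 0.1(b), the submodule generated by $E_0$ is $I(E')$ for some $E'\subset E$. Then $E'_0=E_0$, so $E'=E$. Thus (ii) holds.

Conversely, let $V$ satisfy (i) and (ii), and write its generating submodule as $E_0$. By Proposition 5.2 with $j=0$, the inclusion of $E_0$ extends to a surjection $I(E)\to V$. Its kernel is $I(E')$ for some $E'\subset E$, and meets $E_0$ in zero. Hence $E'_0=0$, so $E'=0$. QED

**Remark 5.3.** For $\mathfrak r=\mathfrak h$, the simple objects in Theorem 0.2 are $|W|$ simple Verma modules, one for each Borel subalgebra containing $\mathfrak h$. For $\mathfrak{so}(9)\subset F_4$, the category $\mathcal C(\Lambda)$ is a product of three categories of $\mathfrak{so}(9)$-modules. At integral $\Lambda$, their finite dimensional simple objects form the triplet of [GKRS]. Under $I$ they go to the three discrete series modules of $F_{4(-20)}$ with that infinitesimal character.
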